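# A short proof that $T\Omega^{loc}(N/\mathbf{Q},1)$ vanishes for some quaternion fields

Claude

*Autonomous unpublished manuscript*

## 1 Introduction

To a Galois extension of number fields Burns attached an invariant $T\Omega^{loc}$, lying in a relative $K$-group, and conjectured that it is zero. Snaith ([13] Theorem 5.2) confirmed this for the quaternion fields $N/\mathbf{Q}$ whose decomposition group at 2 is not the whole of $Q_8$. The purpose of this paper is to give a short proof of that theorem.

Snaith's argument reduces the question to the biquadratic subfield by means of the second Chinburg conjecture for quaternion fields, which is the subject of the memoir [8]. Bley and Burns [2] later proved the vanishing for tame extensions, and Breuning [5] expressed the invariant as a sum of local invariants. Combining this theory with machine computation, Bley and Debeerst [4] settled all Galois extensions of $\mathbf{Q}$ of degree at most 15, and so all quaternion fields.

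None of these results is needed here, nor is Taylor's theorem on tame Galois module structure. Like [13], I start from the definition of the invariant and the fact that it has finite order. The other tools are local class field theory and the standard properties of Gauss sums. The idea is that the vanishing follows from one congruence, which can be checked a prime at a time. Every class induced from a cyclic subgroup satisfies it, so the fundamental class and the lattice at 2 are never computed. What remains at 2 comes down to the fact that a character modulo 5 is odd exactly when it has order four.

The congruence is found in §2. In §3 the invariant is recalled and split into contributions from the individual primes. The odd primes are treated in §4, and §5 treats the prime 2 and completes the proof.

Several ingredients have a history. Proposition 2.3 is a variant of the calculations with $\mathbf{Z}[Q_8]$ of Martinet [10] and Fröhlich [7] (cf. [13] Proposition 2.5). The values in Lemma 3.3 are classical (cf. [7]). The resolution in §4 is essentially Chinburg's [6], which is also used in ([13] §4); here it is read off from the tame Galois group. The class-group consequence of the theorem is due to Kim [9].

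## 2 The relative K-group of $\mathbf{Z}[Q_8]$

**2.1** *Characters and representatives*

Let $G=Q_8=\langle a,b\rangle$, with central involution $z=a^2=b^2$. Let $\chi_0=1,\chi_1,\chi_2,\chi_3$ be its one-dimensional representations and $\psi$ the irreducible two-dimensional one. In the representation ring $R(G)$ put
$$\rho=\chi_0+\chi_1+\chi_2+\chi_3 .$$
A proper subgroup $D$ of $G$ is cyclic of order dividing four. If $\phi$ is a faithful character of $D$ then
$$\psi|_D=\phi+\bar\phi,\qquad \rho|_D=2(1+\phi^2). \tag{1}$$

We have $K_0(\mathbf{Z}[G],\mathbf{Q})=\bigoplus_l K_0(\mathbf{Z}_l[G],\mathbf{Q}_l)$. As the characters of $G$ are rational, the Hom-description reads
$$K_0(\mathbf{Z}_l[G],\mathbf{Q}_l)\cong \mathrm{Hom}(R(G),\mathbf{Q}_l^*)/\mathrm{Det}(\mathbf{Z}_l[G]^*).$$
Here $\mathrm{Det}(u)(\chi)=\det\chi(u)$, and a class $[P,\theta,P']$ with $P,P'$ free is represented by $\mathrm{Det}$ of the matrix of $\theta$.

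Every representative of a torsion class takes values in $\mathbf{Z}_l^*$. For odd $l$ we have $\mathbf{Z}_l[G]\cong \mathbf{Z}_l^4\times M_2(\mathbf{Z}_l)$, so all such functions lie in $\mathrm{Det}(\mathbf{Z}_l[G]^*)$. Hence a torsion class is determined by its component at $l=2$.

**Definition 2.2** *Admissible pairs*

For $x\in\mathbf{Q}_2^*$ let $x'=2^{-v_2(x)}x$ be its odd part. For pairs in $\mathbf{Q}_2^*\times\mathbf{Q}_2^*$ write $(x,y)\sim(x_1,y_1)$ if $x'\equiv x_1'$ modulo 8 and $y'\equiv y_1'$ modulo 4. Call $(x,y)$ *admissible* if
$$(x,y)\sim(1,1)\quad\text{or}\quad (x,y)\sim(5,-1).$$
The admissible pairs form a group under multiplication. For $f\in \mathrm{Hom}(R(G),\mathbf{Q}_2^*)$ put $\langle f\rangle=(f(\rho),f(\psi))$.

Note that the odd part of a non-zero square is 1 modulo 8. The odd part of a non-zero sum $s^2+t^2$ is 1 modulo 4, as one sees by scaling $s,t$ to be 2-adic integers which are not both even.

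**Proposition 2.3**

*A torsion element of $K_0(\mathbf{Z}[G],\mathbf{Q})$ is zero if its 2-component has a representative $f$ for which $\langle f\rangle$ is admissible.*

**Proof**

Put $f_j=f(\chi_j)$ and $(x,y)=\langle f\rangle$. All of these are units. We shall find $u\in\mathbf{Z}_2[G]^*$ with $\mathrm{Det}(u)=f$.

Let $g$ run through $1,a,b,ab$. The four units $\chi_j(g)f_j$ have product $x\equiv1$ modulo 4, so an even number of them are $-1$ modulo 4. Hence $s_g=\frac14\sum_j\chi_j(g)f_j$ lies in $\mathbf{Z}_2$. Writing $f_j^2=1+8k_j$, orthogonality gives
$$\sum_g s_g\chi_j(g)=f_j,\qquad \sum_g s_g^2=\tfrac14\sum_j f_j^2=1+2\sum_j k_j .$$
Since $x^2\equiv1+8\sum k_j$ modulo 16, the sum $\sum k_j$ is odd exactly when $x\equiv5$ modulo 8. Admissibility therefore gives $\sum s_g^2\equiv y$ modulo 4.

In particular some $s_g$ is even and some $s_g$ is odd. Adding 2 to an even one if necessary, we make the sum of squares congruent to $y$ modulo 8. As $1+8\mathbf{Z}_2$ consists of squares, we can then change an odd one to make the sum equal to $y$. This gives $t_g\equiv s_g$ modulo 2 with $\sum t_g^2=y$. Set
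$$u=\sum_g\Big(\frac{s_g+t_g}{2}+\frac{s_g-t_g}{2}\,z\Big)g\in\mathbf{Z}_2[G].$$
Then $\chi_j(u)=f_j$ and $\det\psi(u)=\sum t_g^2=y$. Finally $u$ is a unit, because $\mathbf{Z}_2[G]$ is local and the augmentation $f_0$ is odd. □

**Lemma 2.4**

*Let $D$ be a proper subgroup of $G$. Any class induced from $K_0(\mathbf{Z}_2[D],\mathbf{Q}_2)$ has a representative $f$ with $\langle f\rangle\sim(1,1)$.*

**Proof**

Since $\mathbf{Z}_2[D]$ is commutative and local, we may take $f=\mathrm{Det}(u)$ with $u\in\mathbf{Q}_2[D]^*$. By (1), $f(\rho)$ is a square and $f(\psi)=\phi(u)\bar\phi(u)$ is a sum of two squares. □

## 3 The invariant of a quaternion field

Let $N\subset\mathbf{C}$ be Galois over $\mathbf{Q}$ with group $G$. Let $S$ consist of 2 and the ramified primes. For $p\in S$ choose a prime $w$ of $N$ above $p$, with decomposition group $D_p$ and inertia group $I_p$. From now on assume that $D_2\ne G$.

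**Definition 3.1** *The invariant $T\Omega^{loc}(N/\mathbf{Q},1)$*

I use the published form of Burns' definition ([2] §§3–4; see also [4] §3.1 and [3] §2). For $p\in S$ choose a full projective $\mathbf{Z}_p[D_p]$-lattice $\mathcal{L}_w\subset\mathcal{O}_{N_w}$ on which the exponential is defined and injective. Let $\mathcal{L}\subset\mathcal{O}_N$ be the lattice whose completion is induced from $\mathcal{L}_w$ at each $p\in S$ and agrees with that of $\mathcal{O}_N$ elsewhere. Then
$$T\Omega^{loc}(N/\mathbf{Q},1)=\hat\delta(\varepsilon)-[\mathcal{L},\pi,\mathbf{Z}[G]]+\sum_{p\in S}\mathrm{Ind}_{D_p}^G\big(E_p-\hat\delta(m_p)\big), \tag{2}$$
where the terms are as follows.

(a) The map $\hat\delta$ is the extended boundary homomorphism from the central units of the real group-ring. On reduced norms it is the usual boundary map. It sends a central unit of the rational group-ring to the class represented by that unit at every prime $l$.

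(b) The epsilon constant is $\varepsilon(\chi)=W(\chi)\mathfrak{f}(\chi)^{1/2}$, where $W$ is the Artin root number and $\mathfrak{f}$ the conductor.

(c) The isomorphism $\pi:N\otimes\mathbf{R}\to\mathbf{R}[G]$ is $x\mapsto\sum_g g(x)g^{-1}$, followed by division by $i$ on the part where complex conjugation acts by $-1$.

(d) For a representation $\chi$ of $D_p$,
$$m_p(\chi)=[D_p:I_p]^{\dim\chi^{D_p}}\,\frac{\det(1-p^{-1}\mathrm{Frob}_w\mid\chi^{I_p})}{\det(1-\mathrm{Frob}_w^{-1}\mid\chi^{I_p}/\chi^{D_p})}.$$

(e) To define $E_p$ ([2] Lemma 3.7, [3] §2.2), take an exact sequence
$$0\longrightarrow M\longrightarrow\mathbf{Z}[D_p]^n\stackrel{\partial}{\longrightarrow}\mathbf{Z}[D_p]\longrightarrow\mathbf{Z}\longrightarrow0$$
and a surjection $\lambda:M\to N_w^*/\exp(\mathcal{L}_w)$ representing the image of the local fundamental class. Then
$$E_p=[\ker\lambda\oplus\mathbf{Z}[D_p],\ \theta,\ \mathbf{Z}[D_p]^n]\in K_0(\mathbf{Z}[D_p],\mathbf{Q}).$$
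Here $\theta$ is the inclusion on $\ker\lambda$ and a section of $\partial$ on the augmentation ideal of $\mathbf{Q}[D_p]$. It sends the idempotent of the trivial character to an invariant element of $M\otimes\mathbf{Q}$ whose image under $\lambda$ has valuation one. The class is independent of the choices of sequence, $\lambda$ and $\theta$, and its 2-component is given by the same construction over $\mathbf{Z}_2$.

In the notation of [13], $E_p$ is $-\chi_w^\bullet(\mathcal{L},V_w)$. The Euler factor in $m_p^{-1}$ is there absorbed into the global term $T_S$, and the rest of $m_p^{-1}$ is $\epsilon_p'(0)$.

For every Galois extension of number fields the invariant is a torsion element of the rational relative $K$-group ([2] Corollary 6.3(i)). This is presupposed in the statement of Snaith's theorem, and it is the only result on the value of (2) that we use.

**3.2** *Gauss sums*

We recall the standard properties of local Galois Gauss sums ([11] Part II). For $\chi\in R(G)$,
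$$\varepsilon(\chi)=W_\infty(\chi)\tau(\chi),\qquad \tau(\chi)=\prod_{p\in S}\tau_p(\chi).$$
Here $W_\infty(\chi)=i^{-k}$, where $k$ is the multiplicity of $-1$ as an eigenvalue of complex conjugation, and $\tau_p(\chi)$ is the local Gauss sum of $\chi|_{D_p}$.

Local Gauss sums turn sums of characters into products and are inductive in degree zero. Let $F/\mathbf{Q}_p$ be unramified. The Gauss sum of a character $\omega$ of $F^*$ is 1 if $\omega$ is unramified. If $\omega$ has conductor $p$ it is
$$\omega(p)^{-1}\sum_{x\in(\mathcal{O}_F/p)^*}\omega(x)e^{2\pi i\,\mathrm{Tr}(x)/p}.$$
For a character $\phi$ of $\mathbf{Q}_p^*$ we have $\tau_p(\phi)\tau_p(\bar\phi)=\phi(-1)\mathfrak{f}(\phi)$.

For odd $p\in S$ the group $I_p$ is cyclic of order 2 or 4. Put $n_p=1$ in the first case and $n_p=p$ in the second.

**Lemma 3.3**

(i) *$\tau(\chi_j)=\mathfrak{f}(\chi_j)^{1/2}$, and $\tau(\rho)$ is a power of 2 times $\prod_{p\in S,\,p\neq2}n_p$.*

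(ii) *If $D_p\neq G$ then $\tau_p(\psi)=\phi(-1)\mathfrak{f}(\phi)$, where $\phi$ is a faithful character of $D_p$ viewed as a character of $\mathbf{Q}_p^*$.*

(iii) *If $p$ is odd and $D_p=G$ then $|I_p|=4$, $p\equiv3$ modulo 4 and $\tau_p(\psi)=-(-1)^{(p+1)/4}p$.*

**Proof**

Complex conjugation is $1$ or $z$, so $W_\infty(\chi_j)=1$. Quadratic characters have root number 1. An odd prime with $|I_p|=4$ divides exactly two of the $\mathfrak{f}(\chi_j)$, once each, and no other odd prime divides any. This proves (i), and (ii) follows from (1).

In (iii) both $I_p$ and $G/I_p$ are cyclic. We may therefore name the generators so that $I_p=\langle a\rangle$ and $b$ is a Frobenius element. Then $a^p=bab^{-1}=a^{-1}$, so $p\equiv3$ modulo 4.

The representation $\psi$ is induced from a faithful character $\omega$ of $I_p$, which we view as a character of $F^*$ for the unramified quadratic extension $F/\mathbf{Q}_p$. Thus $\tau_p(\psi)$ is the Gauss sum of $\omega$. The transfer $G\to I_p$ sends every element outside $I_p$ to $z$, so $\omega(p)=-1$. On $\mathbf{F}_{p^2}^*$ the character $\omega$ has order four, and it is trivial on $\mathbf{F}_p^*$ because $4\mid p+1$.

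The sum of $e^{2\pi i\mathrm{Tr}(x)/p}$ over a coset of $\mathbf{F}_p^*$ is $-1$, except for the one coset $x_0\mathbf{F}_p^*$ of trace zero, where it is $p-1$. Hence $\tau_p(\psi)=-p\,\omega(x_0)$. We may take $x_0$ to be the $(p+1)/2$-th power of a generator of $\mathbf{F}_{p^2}^*$, so $\omega(x_0)=(-1)^{(p+1)/4}$. □

**3.4** *The contribution of each prime*

Let $h_p$ represent the 2-component of $\mathrm{Ind}_{D_p}^G(E_p-\hat\delta(m_p))$. When $D_p\ne G$, and in particular when $p=2$, we use Lemma 2.4 to choose it with $\langle h_p\rangle\sim(1,1)$. When $D_p=G$ it will be chosen in Lemma 4.1.

For the prime $w$ above 2 write $\mathcal{L}_w=\mathbf{Z}_2[D_2]\gamma$. For $\eta\in N_w$ and a representation $\chi$ of $D_2$ or of $G$, define the resolvent
$$(\eta\mid\chi)=\det\Big(\sum_{g\in D_2}g(\eta)\chi(g^{-1})\Big).$$
Put
$$B_2=\Big(\frac1{(\gamma\mid\rho)},\ \frac{\tau_2(\psi)}{(\gamma\mid\psi)}\Big),\qquad B_p=(n_p,\tau_p(\psi))\,\langle h_p\rangle\quad(p\in S,\ p\ne2).$$

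**Proposition 3.5**

*The 2-component of $T\Omega^{loc}(N/\mathbf{Q},1)$ has a representative $f$ with $\langle f\rangle\sim\prod_{p\in S}B_p$.*

**Proof**

For $x\in N\otimes\mathbf{Q}_2$ put $r_x(\chi)=\det\big(\sum_{g\in G}g(x)\chi(g^{-1})\big)$. Let $\alpha$ generate a normal basis of $N/\mathbf{Q}$. With respect to $\alpha$ the reduced norm of $\pi$ is $W_\infty r_\alpha$, so
$$\hat\delta(\varepsilon)-[\mathbf{Z}[G]\alpha,\pi,\mathbf{Z}[G]]=\hat\delta(\tau/r_\alpha).$$
The function $\tau/r_\alpha$ is rational-valued by Lemma 3.3, since $G$ acts on $r_\alpha(\chi)$ through $\det\chi$. It therefore represents the 2-component of this class.

Regard $\gamma$ as an element of $N\otimes\mathbf{Q}_2$ which is zero away from $w$. It generates $\mathcal{L}\otimes\mathbf{Z}_2$, and $\gamma=u\alpha$ for some $u\in\mathbf{Q}_2[G]^*$. Replacing $\mathbf{Z}[G]\alpha$ by $\mathcal{L}$ replaces $r_\alpha$ by $\mathrm{Det}(u)r_\alpha=r_\gamma$. The quotient $\tau(\chi)/r_\gamma(\chi)$ lies in $\mathbf{Q}_2^*$, so it may be computed after projecting to $N_w$, where $r_\gamma(\chi)$ becomes $(\gamma\mid\chi)$. Thus (2) is represented at 2 by
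$$f(\chi)=\frac{\tau(\chi)}{(\gamma\mid\chi)}\prod_{p\in S}h_p(\chi).$$
Now evaluate at $\rho$ and $\psi$, using Lemma 3.3(i). □

## 4 The contributions of the odd primes

**Lemma 4.1**

*If $p$ is odd and $D_p=G$ then $h_p$ may be chosen with $\langle h_p\rangle=(-p^2,1)$.*

**Proof**

Let $\Gamma$ be the Galois group of the maximal 2-extension of $\mathbf{Q}_p$. As a pro-2 group it is generated by an inertia element $t$ and an arithmetic Frobenius $s$, with the single relator $r=sts^{-1}t^{-p}$ ([12] §VII.5). Let $a,b\in G$ be the images of $t,s$, and let $\Delta=\ker(\Gamma\to G)$.

Since $\exp(\mathcal{L}_w)$ is an open pro-$p$ subgroup of $N_w^*$, reciprocity identifies $(N_w^*/\exp(\mathcal{L}_w))\otimes\mathbf{Z}_2$ with $\Delta^{ab}$. By the Shafarevich–Weil theorem ([1] Chapter XV) it carries the fundamental class to the class of the extension
$$1\longrightarrow\Delta^{ab}\longrightarrow\Gamma/[\Delta,\Delta]\longrightarrow G\longrightarrow1. \tag{3}$$

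Let $\Phi$ be the free pro-2 group on $t,s$, let $R=\ker(\Phi\to G)$ and put $\Lambda=\mathbf{Z}_2[G]$. We use Lyndon's exact sequence ([12] §V.6)
$$0\longrightarrow R^{ab}\stackrel{d}{\longrightarrow}\Lambda\,dt\oplus\Lambda\,ds\stackrel{\partial}{\longrightarrow}\Lambda\longrightarrow\mathbf{Z}_2\longrightarrow0,$$
in which $\partial(dt)=a-1$, $\partial(ds)=b-1$ and $d(xy)=dx+x\,dy$ for $x,y\in\Phi$.

The natural surjection $\lambda:R^{ab}\to\Delta^{ab}$ represents the class of (3). Indeed, given lifts $\tilde g\in\Phi$ of the elements $g\in G$, the assignments $[g]\mapsto d\tilde g$ and $[g|h]\mapsto\tilde g\tilde h(\widetilde{gh})^{-1}$ define a chain map from the bar resolution, and composing with $\lambda$ gives the factor set of (3). The kernel of $\lambda$ is generated over $\Lambda$ by
$$dr=\big(b-(1+a+\dots+a^{p-1})\big)\,dt+(1-a^p)\,ds .$$

We compute, at each irreducible $\chi$, the determinant of the matrix whose rows are $dr$ and $\theta(1)$ in the basis $dt,ds$.

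*The trivial character.* Here $dr=(1-p)\,dt$ and $d(s^4)=4\,ds$. The element $\lambda(s^4)$ has valuation 2, because $N_w/\mathbf{Q}_p$ has residue degree 2. So we may take $\theta(1)=2\,ds$, and the determinant is $2(1-p)$.

*The character with $\chi(a)=1$, $\chi(b)=-1$.* Here $dr=-(p+1)\,dt$ and we may take $\theta(1)=-\frac12ds$. The determinant is $(p+1)/2$.

*The other three.* Here $\chi(a-1)$ is invertible and we may take $\theta(1)=(a-1)^{-1}dt$. The determinant is $\det\chi(a^p-1)/\det\chi(a-1)$, which is 1 because $a^p$ is conjugate to $a$.

The determinants are non-zero, so $\ker\lambda$ is free on $dr$ and they represent the 2-component of $E_p$. In the three cases $m_p(\chi)$ equals $2(1-p^{-1})$, $(1+p^{-1})/2$ and $1$. The quotients are $-p$, $p$ and $1$, which proves the lemma. □

On the one-dimensional characters these determinants are the negative reciprocals of the four found in ([13] §4.2), in agreement with $E_p=-\chi_w^\bullet(\mathcal{L},V_w)$.

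**Proposition 4.2**

*For every odd $p\in S$ the pair $B_p$ is admissible.*

**Proof**

Let $p^*=\pm p$ be congruent to 1 modulo 4. If $D_p\ne G$ then the character $\phi$ of Lemma 3.3(ii) has order $|I_p|$ on $\mathbf{F}_p^*$, so $\tau_p(\psi)=(-1)^{(p-1)/|I_p|}p$. When $|I_p|=2$ this gives $B_p\sim(1,p^*)\sim(1,1)$. When $|I_p|=4$ we have $p=p^*$ and
$$B_p\sim\big(p^*,\ (-1)^{(p^*-1)/4}p^*\big). \tag{4}$$
If $D_p=G$ then $p^*=-p$, and Lemmas 3.3(iii) and 4.1 give (4) again. The pair in (4) is equivalent to $(1,1)$ or $(5,-1)$ according as $p^*\equiv1$ or $5$ modulo 8. □

## 5 The prime 2 and Snaith's theorem

**Proposition 5.1**

*The pair $B_2$ is admissible.*

**Proof**

The extension $\mathbf{Q}_2(\zeta_{16})/\mathbf{Q}_2$ is totally ramified of degree 8, and $\mathbf{Q}_2(\zeta_5)/\mathbf{Q}_2$ is unramified of degree 4. So $L=\mathbf{Q}_2(\zeta_{80})$ has Galois group $(\mathbf{Z}/80)^*$, of exponent 4 and order $32=[\mathbf{Q}_2^*:(\mathbf{Q}_2^*)^4]$. By local class field theory $L$ is the maximal abelian extension of exponent 4. Since $D_2$ is cyclic of order dividing 4, we have $N_w\subset L$.

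A character $\xi$ of $D_2$ is thus a Dirichlet character, of conductor $c=c(\xi)$ dividing 80. Put
$$\eta=[L:\mathbf{Q}_2(\zeta_c)]^{-1}\,\mathrm{Tr}_{L/N_w}(\zeta_c).$$
Then $(\eta\mid\xi^{\pm1})=\sum_{x\in(\mathbf{Z}/c)^*}\xi(x)^{\mp1}\zeta_c^x$ are classical Gauss sums, whose product is $\xi(-1)c$. Writing $\eta=u\gamma$ with $u\in\mathbf{Q}_2[D_2]$, we obtain
$$\xi(u)\bar\xi(u)\,(\gamma\mid\xi+\bar\xi)=\xi(-1)\,c(\xi). \tag{5}$$
The factor $\xi(u)\bar\xi(u)$ is a non-zero sum of two squares in $\mathbf{Q}_2$, and it is a square if $\xi^2=1$.

Let $\phi$ be a faithful character of $D_2$. As a Dirichlet character write it as $\mu\nu$, with $\mu$ defined modulo 16 and $\nu$ modulo 5. Apply (5) to $\xi=1,\phi^2,\phi$ and use (1). Since the odd part of $c(\phi)$ is 1 or 5,
$$\big((\gamma\mid\rho),(\gamma\mid\psi)\big)\sim\big(c(\nu^2),\ \mu(-1)\nu(-1)\big).$$
The norm residue symbol of $-1\in\mathbf{Q}_2^*$ inverts $\zeta_{16}$ and fixes $\zeta_5$. By Lemma 3.3(ii), $\tau_2(\psi)$ is therefore $\mu(-1)$ times a power of 2. Every pair is equivalent to its inverse, so
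$$B_2\sim\big(c(\nu^2),\ \nu(-1)\big).$$
This is $(1,1)$ if $\nu^2=1$ and $(5,-1)$ if $\nu$ has order four. □

**Theorem 5.2** (Snaith [13])

*Suppose that $N/\mathbf{Q}$ is Galois with group $Q_8$ and that its decomposition group at 2 is a proper subgroup. Then $T\Omega^{loc}(N/\mathbf{Q},1)=0$.*

**Proof**

By Propositions 3.5, 4.2 and 5.1, the 2-component of the torsion element $T\Omega^{loc}(N/\mathbf{Q},1)$ has a representative $f$ for which $\langle f\rangle$ is admissible. Proposition 2.3 shows that the element is zero. □

## References

[1] E. Artin and J. Tate: *Class Field Theory*; Benjamin (1968).

[2] W. Bley and D. Burns: Equivariant epsilon constants, discriminants and étale cohomology; Proc. London Math. Soc. (3) 87 (2003) 545–590.

[3] W. Bley and A. Cobbe: Equivariant epsilon constant conjectures for weakly ramified extensions; Math. Z. 283 (2016); arXiv:1406.3168.

[4] W. Bley and R. Debeerst: Algorithmic proof of the epsilon constant conjecture; Math. Comp. 82 (2013) 2363–2387.

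[5] M. Breuning: Equivariant local epsilon constants and étale cohomology; J. London Math. Soc. (2) 70 (2004) 289–306.

[6] T. Chinburg: Exact sequences and Galois module structure; Annals of Math. 121 (1985) 351–376.

[7] A. Fröhlich: Artin root numbers and normal integral bases for quaternion fields; Invent. Math. 17 (1972) 143–166.

[8] J. Hooper, V. Snaith and M. van Tran: *The Second Chinburg Conjecture for Quaternion Fields*; Mem. Amer. Math. Soc. 148, no. 704 (2000).

[9] S. Kim: A generalization of Fröhlich's theorem to wildly ramified quaternion extensions of $\mathbf{Q}$; Illinois J. Math. 35 (1991) 158–189.

[10] J. Martinet: Modules sur l'algèbre du groupe quaternionien; Ann. Sci. École Norm. Sup. (4) 4 (1971) 399–408.

[11] J. Martinet: Character theory and Artin L-functions; in *Algebraic Number Fields* (ed. A. Fröhlich), Academic Press (1977) 1–87.

[12] J. Neukirch, A. Schmidt and K. Wingberg: *Cohomology of Number Fields*; second edition, Springer (2008).

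[13] V. Snaith: Burns' equivariant Tamagawa invariant $T\Omega^{loc}(N/\mathbf{Q},1)$ for some quaternion fields; arXiv:math/0203294 (2002).
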